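# Explicit bounds for the mean-to-max ratio of the $p$-torsion function, regular simplices and honeycombs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $p>N$ the mean-to-max ratio of the $p$-torsion function of an open subset of $\mathbb R^N$ is at most $Np/(Np+p-N)$, and that its supremum leaves the value $1$ at a linear rate as $p$ crosses $N$. We also bound the mean of the torsion function in terms of the inradius, with the constant of the regular simplex. In the plane this constant is sharp for every $p\in(2,+\infty]$, and it is asymptotically attained by the honeycomb. Finally, we find the first two terms of the best planar mean-to-max ratio as $p\to+\infty$.

## 1. Introduction

Let $N\ge2$, $1<p<+\infty$, and let $\Omega\subset\mathbb R^N$ be open with $0<|\Omega|<+\infty$. The $p$-torsion function $w_{p,\Omega}$ is the weak solution of
$$-\Delta_pw=1\ \text{ in }\Omega,\qquad w\in W^{1,p}_0(\Omega).$$
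We set $w_{\infty,\Omega}=d(\cdot,\Omega^c)$, whose maximum is the inradius $\rho(\Omega)$. Writing $\langle f\rangle_E$ for the mean of $f$ on $E$, we study the *efficiency* and its supremum,
$$\Phi_p(\Omega)=\frac{\langle w_{p,\Omega}\rangle_\Omega}{\|w_{p,\Omega}\|_\infty},\qquad S_{N,p}=\sup_\Omega\Phi_p(\Omega).$$

Henrot, Lucardesi and Philippin [8] proved that $S_{N,2}=1$. Briani and Bucur [4] extended this to $p\le N$ and established two further results:
$$S_{N,p}<1\quad\text{for }N<p\le+\infty,\qquad\qquad S_{2,\infty}=\frac13+\frac{\ln3}4.\tag{1.1}$$
The first comes from a Vitali covering argument, which does not identify the size of $1-S_{N,p}$. The second comes from a Delaunay triangulation and an explicit optimization over triangles, carried out for $N=2$ and $p=+\infty$. The extremal sets are obtained by removing the centres of the cells of a regular hexagonal tiling.

Bucur, Buttazzo and de Villeroché [5] recently proved that the honeycomb maximizes the mean torsion at given inradius for $p=2$, among complements of small, suitably separated discs. They point out that the reduction to triangles is available for every $p$, so that what is needed is an inequality on triangles. We prove such an inequality on simplices, for all $N\ge 2$ and all $p>N$. Together with a gradient estimate, it allows us to strengthen both statements in (1.1).

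Our tools have well-known ancestors. Comparison of a gradient with that of a one-dimensional model was used for eigenfunctions by Kröger [9] and Valtorta [13], and for torsion problems on ring-shaped domains in [1, 2]. Our radial model serves as a barrier in [3]. The use of the regular simplex follows the covering bound of Coxeter, Few and Rogers [6]. Averaging a linear transplantation over a symmetry group is the method of Laugesen and Siudeja [10]; we apply it to the flux of the torsion function.

**Plan of the paper.** Section 2 collects notation and standard facts. Put $p'=p/(p-1)$ and
$$K_{N,p}=\frac{Np}{Np+p-N}.$$
At $p=+\infty$, such expressions are understood as limits. Let $\theta_N$ be the infimum of the densities of periodic coverings of $\mathbb R^N$ by equal balls. In Section 3 we prove the following.

**Theorem 1.1.** *Let $N<p\le+\infty$. Then*
$$\theta_N^{-p'/N}K_{N,p}\le S_{N,p}\le K_{N,p}.\tag{1.2}$$
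*Moreover, for a constant $C_N$ depending only on $N$,*
$$\frac1{N+1}\,\frac{p-N}{p}\le1-S_{N,p}\le C_N\,\frac{p-N}p.\tag{1.3}$$

Let $\Sigma$ be a regular simplex inscribed in the unit sphere, and let $V(T)$ denote the vertex set of a simplex $T$. For $N<p<+\infty$, let $u_p$ be the maximizer of $\int_\Sigma(u-\frac1p|\nabla u|^p)$ among the functions of $W^{1,p}(\Sigma)$ vanishing on $V(\Sigma)$. Let $u_\infty=d(\cdot,V(\Sigma))$, and define
$$\tau_{N,p}=\langle u_p\rangle_\Sigma.$$
We write $B_L=B(0,L)$, and $\Lambda\subset\mathbb R^2$ for the lattice of centres of a tiling by regular hexagons of side $1$. Our second result is proved in Section 4.

**Theorem 1.2.** *Let $N<p\le+\infty$. Every open set $\Omega\subset\mathbb R^N$ of finite positive measure satisfies*
$$\langle w_{p,\Omega}\rangle_\Omega\le\tau_{N,p}\,\rho(\Omega)^{p'}.\tag{1.4}$$
*In particular, $S_{N,\infty}\le\tau_{N,\infty}$. If $N=2$, the constant in (1.4) is sharp for every $2<p\le+\infty$, and it is asymptotically attained by $B_L\setminus\Lambda$ as $L\to+\infty$.*

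The case $N=2$, $p=+\infty$ is the identity in (1.1). For finite $p$, the maximum of the torsion function is no longer determined by the inradius. In Section 5 we relate the two precisely enough to show that the honeycomb maximizes the efficiency up to $o(1/p)$.

**Theorem 1.3.** *As $p\to+\infty$, both $S_{2,p}$ and $H_p:=\lim_{L\to\infty}\Phi_p(B_L\setminus\Lambda)$ are equal to*
$$\frac13+\frac{\ln3}4+\frac\kappa p+o\Big(\frac1p\Big),\qquad \kappa=\frac43\int_0^{1/2}\sqrt{\tfrac34+t^2}\,\Big(\frac23+\frac12\ln\big(\tfrac34+t^2\big)\Big)dt\approx0.35.$$

Section 6 contains some consequences, including $1-S_{N,\infty}\sim(\ln N)/N$, and states what remains open.

## 2. Preliminaries and the radial model

From now on $p>N$, and $p$ is finite unless stated otherwise. We abbreviate $w=w_{p,\Omega}$, $d=d(\cdot,\Omega^c)$, $K=K_{N,p}$, and
$$\beta=\frac1{p-1}=p'-1,\qquad\alpha=\frac{p-N}{p-1},\qquad J(u)=u-\frac1p|\nabla u|^p.$$

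Sobolev functions are identified with their continuous representatives. Thus $W_0^{1,p}(\Omega)$ consists of the functions of $W^{1,p}(\mathbb R^N)$ vanishing on $\Omega^c$. Dilating $\Omega$ by $t$ multiplies the values of $w$ by $t^{p'}$, and
$$\frac1{p'}\int_\Omega w=\int_\Omega J(w)=\max_{u\in W_0^{1,p}(\Omega)}\int_\Omega J(u).\tag{2.1}$$
If $B(x,r)\subset\Omega$, comparison with the torsion function of this ball gives
$$w(x)\ge\min_{\partial B(x,r)}w+\frac{r^{p'}}{p'N^\beta};\qquad\text{in particular}\quad w\ge\frac{d^{p'}}{p'N^\beta}.\tag{2.2}$$

If $\Omega$ is smooth and bounded, then $w\in C^1(\overline\Omega)$ by [11], and $w$ is smooth in $\Omega\cap\{\nabla w\ne0\}$. A general $\Omega$ is an increasing union of smooth bounded open sets. Their torsion functions and distance functions increase pointwise to $w$ and $d$, so the measures, means and maxima converge. It therefore suffices to prove our upper bounds for smooth bounded sets.

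For $R>0$ define
$$h_R(r)=\frac{(R^N-r^N)^+}{Nr^{N-1}},\qquad W_R(r)=\int_0^rh_R(t)^\beta\,dt,\qquad m=W_1(1).$$
Since $p>N$, the function $W_R(|x|)$ belongs to $W^{1,p}_{\rm loc}(\mathbb R^N)$. It solves $-\Delta_pW=\chi_{B_R}$ away from the origin and equals $mR^{p'}$ outside $B_R$. By $W_R^{-1}$ we mean the inverse of the restriction of $W_R$ to $[0,R]$. We have
$$\langle W_R(|x|)\rangle_{B_R}=\langle W_R'(|x|)^p\rangle_{B_R}=\int_0^RW_R'(r)\Big(1-\frac{r^N}{R^N}\Big)dr=KmR^{p'}.\tag{2.3}$$
Indeed, the substitution $s=(r/R)^N$ shows that the last integral divided by $W_R(R)$ is the quotient of Beta functions
$$\frac{\mathrm B(\alpha/N,\,p'+1)}{\mathrm B(\alpha/N,\,p')}=\frac{p'}{p'+\alpha/N}=K.$$
Since $h_1(r)\le r^{1-N}/N$, and $h_1(r)\ge r^{1-N}/(2N)$ for $r\le1/2$, we also have
$$W_1(r)\le\frac{r^\alpha}{\alpha N^\beta},\qquad m\ge\frac1{4N\alpha}.\tag{2.4}$$

## 3. Proof of Theorem 1.1: the explicit bound

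The main ingredient is a gradient estimate that requires no geometric assumption on $\Omega$.

**Lemma 3.1.** *If $\|w\|_\infty\le mR^{p'}$, then $v=W_R^{-1}\circ w$ is $1$-Lipschitz on $\mathbb R^N$. In particular, $w\le W_R(d)$.*

*Proof.* The conclusion is stable under pointwise limits. We may therefore assume that $\Omega$ is smooth and bounded and that $\|w\|_\infty<mR^{p'}$.

Write $h=h_R$. The function $g=|\nabla v|=|\nabla w|/h(v)^\beta$ is continuous in $\Omega$. It tends to $0$ at $\partial\Omega$, because $h(0^+)=+\infty$. Suppose that its maximum $\gamma=g(x_0)$ is larger than $1$.

Near $x_0$ the function $v$ is smooth and solves $\operatorname{div}(h(v)g^{p-2}\nabla v)=-1$. Set $\nu=\nabla v/g$. Using $h'(r)=-1-(N-1)h(r)/r$, we rewrite the equation as
$$\Delta v+(p-2)\,\nu\cdot\nabla g=\frac{g^2-g^{2-p}}{h(v)}+\frac{(N-1)g^2}v.\tag{3.1}$$
At $x_0$ we have $\nabla g=D^2v\,\nu=0$ and $D^2g\le0$. Put
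$$k=1-\gamma^{-p}>0,\qquad Q(r)=\frac k{h(r)}+\frac{N-1}r.$$
Evaluating (3.1) and its derivative along $\nabla v$ at $x_0$, we get
$$\Delta v=\gamma^2Q(v),\qquad\nabla v\cdot\nabla\Delta v=\gamma^4Q'(v)-(p-2)\gamma\,D^2g(\nu,\nu)\ge\gamma^4Q'(v).$$
The matrix $D^2v(x_0)$ has a zero eigenvalue, so $|D^2v|^2\ge(\Delta v)^2/(N-1)$ there. Hence, at $x_0$,
$$0\ge\frac12\Delta(g^2)=|D^2v|^2+\nabla v\cdot\nabla\Delta v\ge\gamma^4\Big(\frac{Q(v)^2}{N-1}+Q'(v)\Big).$$
This is impossible, since $h'<0$ on $(0,R)$ and therefore
$$\frac{Q^2}{N-1}+Q'=\frac{k^2}{(N-1)h^2}+\frac{2k}{rh}-\frac{kh'}{h^2}>0.$$
Thus $g\le1$ in $\Omega$. As $v$ is continuous and vanishes on $\Omega^c$, it is $1$-Lipschitz and $v\le d$. ∎

If $R$ is chosen so that $\|w\|_\infty=mR^{p'}$, then $R=\max v\le\rho(\Omega)$. Consequently
$$w\le W_{\rho(\Omega)}(d).\tag{3.2}$$

**Proposition 3.2.** *Let $\|w\|_\infty=mR^{p'}$. Then*
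$$|\{w>W_R(t)\}|\le\Big(1-\frac{t^N}{R^N}\Big)|\Omega|\qquad\text{for }0\le t\le R.$$

*Proof.* Let $v$ be as in Lemma 3.1 and $\mu(t)=|\{v>t\}|$. For $0<s<t<R$, the function $\varphi=\min\{(v-s)^+,t-s\}$ is a Lipschitz function of $w$ and belongs to $W^{1,p}_0(\Omega)$. Testing the equation with it gives
$$(t-s)\mu(t)\le\int_\Omega\varphi=\int_{\{s<v<t\}}h_R(v)|\nabla v|^p\le h_R(s)\big(\mu(s)-\mu(t)\big).$$
Hence $\mu\le-h_R\,\mu'$ almost everywhere. If $t<R$ and $\mu(t)>0$, the monotonicity of $\ln\mu$ yields
$$\ln\frac{\mu(t)}{|\Omega|}\le\int_0^t\frac{\mu'}\mu\le-\int_0^t\frac{Nr^{N-1}}{R^N-r^N}\,dr=\ln\Big(1-\frac{t^N}{R^N}\Big).$$
In the remaining cases $\mu(t)=0$. ∎

The lower bounds come from periodic sets. Let $X$ be a finite union of translates of a lattice of full rank, and let $\langle\cdot\rangle$ denote the mean over a period. Let $U_X\ge0$ be the unique maximizer of $\langle J(u)\rangle$ among the periodic $W^{1,p}_{\rm loc}$ functions vanishing on $X$. It solves $-\Delta_pU_X=1$ in $X^c$, and
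$$\langle|\nabla U_X|^p\rangle=\langle U_X\rangle=p'\langle J(U_X)\rangle.$$

**Lemma 3.3.** *Let $\Omega_L=B_L\setminus X$. As $L\to+\infty$,*
$$\langle w_{p,\Omega_L}\rangle_{\Omega_L}\to\langle U_X\rangle,\qquad\|w_{p,\Omega_L}\|_\infty\to\max U_X.$$
*If $\max U_X=mR^{p'}$, then $W_R^{-1}\circ U_X$ is $1$-Lipschitz and $R\le\rho(X^c)$. If $X$ has $1/|B_r|$ points per unit volume, then*
$$\langle U_X\rangle\ge Kmr^{p'}.\tag{3.3}$$

*Proof.* By comparison, $w_L=w_{p,\Omega_L}$ increases to a function $w_*\le U_X$. This function is periodic, since $\Omega_L\subset\Omega_{L+|y|}+y$ for every period $y$. By Lemma 3.1, $W_R^{-1}\circ w_*$ is $1$-Lipschitz.

Testing (2.1) with $U_X\min\{1,(L-|x|)^+\}$ gives the first inequality in
$$\langle U_X\rangle\le\liminf_L\,\langle w_L\rangle_{\Omega_L}\le\limsup_L\,\langle w_L\rangle_{\Omega_L}\le\langle w_*\rangle\le\langle U_X\rangle.$$
Therefore $w_*=U_X$, and all the claims except (3.3) follow.

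To prove (3.3), take $u=W_r(d(\cdot,X))$. Almost everywhere $J(u)=F(d(\cdot,X))$, where $F=W_r-\frac1p(W_r')^p$ is nondecreasing. The set $\{d(\cdot,X)<t\}$ occupies a fraction at most $\min\{1,(t/r)^N\}$ of a period. Hence, by (2.3),
$$\langle U_X\rangle\ge p'\langle J(u)\rangle\ge p'\langle F(|x|)\rangle_{B_r}=Kmr^{p'}.\qquad∎$$

For $p=+\infty$ the lemma holds with $U_X=d(\cdot,X)$, $W_R(r)=\min\{r,R\}$ and $m=1$. In this case (3.3) follows from the same volume bound, and the other claims are immediate.

**Proof of Theorem 1.1.**

*Step 1: the upper bound in (1.2).* Let $\|w\|_\infty=mR^{p'}$. By Proposition 3.2 and (2.3),
$$\int_\Omega w=\int_0^RW_R'(t)\,|\{w>W_R(t)\}|\,dt\le K|\Omega|\,\|w\|_\infty.$$
By (2.2) and (3.2), $w_{p,\Omega}\to d$ uniformly as $p\to+\infty$, so the bound extends to $p=+\infty$. It implies the first inequality in (1.3).

*Step 2: the lower bound in (1.2).* Suppose that the closed unit balls centred on a periodic set $X$ cover $\mathbb R^N$ with density $\theta$. Lemma 3.3 gives $\max U_X\le m$, and (3.3) holds with $r=\theta^{-1/N}$. Hence $S_{N,p}\ge K\theta^{-p'/N}$.

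*Step 3: the second inequality in (1.3).* We may assume that $p$ is finite. The positive constants $c,C,C_0$ below depend only on $N$.

Take $X=\mathbb Z^N$, $U=U_X$ and $M=\max U=U(x_0)=mR^{p'}$. Lemma 3.3 gives $c\le R\le C$, so $M\ge c/\alpha$ by (2.4). It also gives
$$U\ge W_R(R/2)\ge M-C_0\qquad\text{in }B(x_0,R/2).$$
Let $Z=(M-C_0-U)^+$, and $Z_k=\min\{Z,k\}$ for $k\ge1$. The periodic function $Z_k(0)-Z_k$ vanishes on $X$ and takes values in $[0,k]$. Using it as a test function for $U$, we find $\langle|\nabla Z_k|^p\rangle\le k$.

The function $Z_k$ vanishes on a subset of the unit cube of measure at least $c$. The Poincaré–Sobolev inequality on this cube therefore gives
$$\|Z_k\|_{L^4}\le C\|\nabla Z_k\|_{L^N}\le Ck^{1/p}\le Ck^{1/2}.$$
Thus $\{Z\ge k\}$ has measure at most $Ck^{-2}$ in the cube, and $\langle Z\rangle\le C$. It follows that $\langle U\rangle\ge M-C$, whence
$$1-S_{N,p}\le\frac CM\le C\alpha\le2C\,\frac{p-N}p.\qquad∎$$

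## 4. Proof of Theorem 1.2: the regular simplex and the honeycomb

Let $T$ be a simplex with vertices $x_0,\dots,x_N$, barycentre $b_T$, circumcentre $c_T$ and circumradius $r_T$. We define $s_T\in(0,r_T]$ by
$$s_T^2=\frac1{N+1}\sum_{i=0}^N|x_i-b_T|^2=r_T^2-|b_T-c_T|^2.$$

**Proposition 4.1.** *If $u\in W^{1,p}(T)$ vanishes on $V(T)$, then*
$$p'\langle J(u)\rangle_T\le\tau_{N,p}\,s_T^{p'}.\tag{4.1}$$
*Moreover,*
$$\langle d(\cdot,V(T))\rangle_T\le\tau_{N,\infty}\,s_T.\tag{4.2}$$

*Proof.* Write $T=A\Sigma+b_T$ with $A$ linear, and let $G\subset O(N)$ be the symmetry group of $\Sigma$. Since $G$ acts irreducibly, every $G$-invariant quadratic form is a multiple of $|\xi|^2$. Evaluating at a vertex of $\Sigma$ identifies the multiple in the identity
$$\frac1{|G|}\sum_{g\in G}|Ag\xi|^2=s_T^2|\xi|^2\qquad(\xi\in\mathbb R^N).$$
Call a field $\sigma\in L^{p'}(\Sigma;\mathbb R^N)$ *equivariant* if $\sigma(gx)=g\sigma(x)$ almost everywhere, for every $g\in G$. Since $1\le p'\le2$, the function $t\mapsto t^{p'/2}$ is concave. Every equivariant field therefore satisfies
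$$\langle|A\sigma|^{p'}\rangle_\Sigma=\Big\langle\frac1{|G|}\sum_{g\in G}|Ag\sigma|^{p'}\Big\rangle_\Sigma\le s_T^{p'}\langle|\sigma|^{p'}\rangle_\Sigma.\tag{4.3}$$

Take first $\sigma=|\nabla u_p|^{p-2}\nabla u_p$. It is equivariant because $u_p$ is unique. For every $\varphi\in W^{1,p}(\Sigma)$ vanishing on $V(\Sigma)$ we have $\int_\Sigma\sigma\cdot\nabla\varphi=\int_\Sigma\varphi$. The choice $\varphi=u_p$ gives $\langle|\sigma|^{p'}\rangle_\Sigma=\tau_{N,p}$. The choice $\varphi(x)=u(Ax+b_T)$ and Young's inequality give
$$\langle u\rangle_T=\big\langle A\sigma(x)\cdot(\nabla u)(Ax+b_T)\big\rangle_\Sigma\le\frac1{p'}\langle|A\sigma|^{p'}\rangle_\Sigma+\frac1p\langle|\nabla u|^p\rangle_T.$$
Now (4.1) follows from (4.3).

Next take $\sigma(x)=x-\pi(x)$, where $\pi(x)$ is the vertex of $\Sigma$ nearest to $x$, which is unique for almost every $x$. This field is equivariant, $|\sigma|=u_\infty$, and $d(Ax+b_T,V(T))\le|A\sigma(x)|$. Thus (4.2) follows from (4.3) with $p'=1$. ∎

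The next lemma is a version, valid in every dimension, of the Delaunay reduction of [4].

**Lemma 4.2.** *Let $\Omega$ be smooth and bounded. For each $\delta>0$ there is a finite family $\mathcal F_\delta$ of simplices with disjoint interiors which covers $\Omega$ and satisfies*
$$V(T)\subset\Omega^c,\qquad r_T\le d(c_T)+\delta\qquad\text{for all }T\in\mathcal F_\delta.$$
*The families can be chosen so that $\sum_{T\in\mathcal F_\delta}|T|\to|\Omega|$ as $\delta\to0$.*

*Proof.* Let $X$ be a maximal $\delta$-separated subset of $\Omega^c$. Then $d(\cdot,X)\le d+\delta$, so $X$ is uniformly discrete and relatively dense. Its Delaunay tessellation [7] is a locally finite tiling of $\mathbb R^N$ by convex polytopes with vertices in $X$. Each polytope is inscribed in a sphere that encloses no point of $X$.

Subdivide the polytopes into simplices without adding vertices, and keep the simplices that meet $\Omega$. Each of them satisfies $r_T=d(c_T,X)\le d(c_T)+\delta$.

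If $r_T\le\delta$, then $T$ has diameter at most $2\delta$. Otherwise $B(c_T,r_T-\delta)\subset\Omega$. In both cases $T$ lies within distance $2\delta$ of $\Omega$. Since $|\partial\Omega|=0$, the last claim follows. ∎

**Proof of Theorem 1.2.** We may take $\Omega$ smooth and bounded. By (2.1), (4.1) and Lemma 4.2,
$$\int_\Omega w=\sum_{T\in\mathcal F_\delta}p'\int_TJ(w)\le\tau_{N,p}\,(\rho(\Omega)+\delta)^{p'}\sum_{T\in\mathcal F_\delta}|T|.$$
Letting $\delta\to0$ gives (1.4). For $p=+\infty$ we use $d\le d(\cdot,V(T))$ and (4.2) instead.

Now let $N=2$. The lattice $\Lambda$ is the vertex set of a tiling by copies of $\Sigma$. By the symmetry of $u_p$, its copies on these triangles fit together into a continuous periodic function vanishing on $\Lambda$. This function is $U_\Lambda$: for finite $p$ it maximizes $\langle J(\cdot)\rangle$, because it does so on every triangle, and for $p=+\infty$ it equals $d(\cdot,\Lambda)$. Hence
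$$\langle U_\Lambda\rangle=\tau_{2,p}.\tag{4.4}$$
Since $\rho(B_L\setminus\Lambda)=1$ for large $L$, Lemma 3.3 proves sharpness. ∎

## 5. Proof of Theorem 1.3: the planar case for large $p$

In this section $N=2$, and we write $\tau_p=\tau_{2,p}$. Note that $\alpha=1-\beta$, and that $m\to1$ as $p\to+\infty$.

At the centre of a unit disc contained in $\Omega$, the bound (2.2) falls short of $m$ by a quantity of order $\beta$. The next lemma removes this loss on the triangles that matter.

**Lemma 5.1.** *Fix $C_1>0$. Let $T$ be a triangle inscribed in $\partial B_1$ such that*
$$V(T)\subset\Omega^c,\qquad d(0)\ge1-\beta^2,\qquad\langle d\rangle_T\ge\tau_\infty-C_1\beta.$$
*Then $w(0)\ge m-o(\beta)$ as $p\to+\infty$, uniformly in $\Omega$ and $T$.*

*Proof.* All constants and error terms below are independent of $\Omega$ and $T$.

*Step 1: the distance function.* Put $d_V=d(\cdot,V(T))$, so that $d\le d_V$. By (4.2),
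$$\tau_\infty-C_1\beta\le\langle d\rangle_T\le\langle d_V\rangle_T\le\tau_\infty\sqrt{1-|b_T|^2}.$$
Thus $b_T\to0$, so $T$ tends to an equilateral triangle up to rotations. Also $\int_T(d_V-d)\le C\beta$. Since $d_V-d$ is nonnegative and $2$-Lipschitz,
$$\max_T\,(d_V-d)\to0.\tag{5.1}$$

For $a\in V(T)$, let $D_a$ be the closed rhombus with vertices $0$, $a$ and $a/2\pm a^\perp/10$. We claim that
$$d(x)\ge|x-a|-C\beta\qquad\text{in }D_a.\tag{5.2}$$
The function
$$f(x)=|x-a|^2-d(x)^2=\sup_{y\in\Omega^c}\big(|x-a|^2-|x-y|^2\big)$$
is convex and nonnegative, with $f(a)=0$ and $f(0)\le2\beta^2$. For large $p$, the disc $B(a/2,1/5)$ lies in $T$ and $d_V(x)=|x-a|$ on it. On this disc $f\le2(d_V-d)$. The mean value inequality on discs of radius $1/10$ then gives $f(a/2\pm a^\perp/10)\le C\beta$.

Every $x\in D_a$ can be written as $(1-\lambda)a+\lambda y$, with $y$ in the convex hull of the other three vertices and $0\le\lambda\le\min\{1,2|x-a|\}$. By convexity, $f(x)\le C\beta|x-a|$. Since $f(x)\ge|x-a|\,(|x-a|-d(x))$, this proves (5.2).

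*Step 2: a barrier in $D_a$.* Let $\omega(t)=t(1+\ln(2/t))$, which is increasing on $(0,1]$ and tends to $0$ at $0$. From $1/p'\ge e^{-\beta}$ and $e^x\ge1+x$ we get
$$\frac{t^{p'}}{p'2^\beta}\ge t-\beta\omega(t)\quad(0\le t\le1),\qquad\text{hence}\quad w\ge d-\beta\omega(d)\ \text{ where }d\le1.\tag{5.3}$$
Fix $\eta\in(0,1/10)$, let $z=(1+\eta)a$, and define
$$\zeta(x)=|x-z|-\eta,\qquad u(x)=W_1(|x-z|)-W_1(\eta)-\eta\beta.$$
Away from $z$ we have $-\Delta_pu\le1$. In $D_a$ we have $0\le\zeta\le|x-a|$. Moreover, $W_1'\le(2\eta)^{-\beta}$ on $[\eta,1]$ and $W_1$ is constant on $[1,+\infty)$, so
$$u\le(1+C_\eta\beta)\min\{\zeta,1-\eta\}-\eta\beta\qquad\text{in }D_a.\tag{5.4}$$
We show that $u\le w$ in $D_a$ for large $p$.

First let $x\in D_a$ with $|x-a|\le\beta^{2/3}$. The functions $\zeta$ and $1-|x|$ have the same value and the same gradient at $a$. Since $d(x)\ge1-|x|-\beta^2$, it follows that $\zeta(x)\le d(x)+C_\eta\beta^{4/3}$. By (5.4) and (5.3), for large $p$,
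$$u(x)\le d(x)+C_\eta\beta^{4/3}-\eta\beta\le d(x)-\beta\omega(\beta^{2/3})\le w(x).$$

Next let $x\in\partial D_a$ with $|x-a|>\beta^{2/3}$. The quotient $\min\{\zeta,1-\eta\}/|x-a|$ is continuous on $\partial D_a\setminus\{a\}$. It equals $1-\eta$ at $0$, and it is smaller than $1$ elsewhere by the strict triangle inequality. Its limit at $a$ is $\cos(\arctan\frac15)<1$. It is therefore at most $1-c_\eta$ for some $c_\eta>0$. By (5.2)–(5.4), for large $p$,
$$w(x)-u(x)\ge c_\eta|x-a|-C_\eta\beta>0.$$

By (5.2), the set $D_a\setminus\overline B(a,\beta^{2/3})$ is contained in $\Omega$ for large $p$. The comparison principle in its interior completes the proof that $u\le w$ in $D_a$.

*Step 3: the value at the centre.* Let $P=m-W_1(\eta)-\eta\beta$, so that $P\to1-\eta$. We claim that $w\ge P$ on $\partial B_\eta$ for large $p$.

If $x\in\partial B_\eta$ belongs to some $D_a$, then $|x-z|\ge1$ and $w(x)\ge u(x)=P$. Otherwise $x$ makes an angle at least $\arctan\frac15$ with each vertex, so $d_V(x)\ge1-\eta+c_\eta'$ with $c'_\eta>0$. In that case the claim follows from (5.1) and (5.3).

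By (2.4), $W_1(\eta)\le\eta^{1-\beta}/(1-\beta)\le\eta+\beta\omega(\eta)$ for large $p$. Applying (2.2) in $B_\eta$, we conclude that
$$w(0)\ge P+\eta-\beta\omega(\eta)\ge m-\beta\big(\eta+2\omega(\eta)\big).$$
Since $\eta$ is arbitrarily small, the lemma follows. ∎

**Proof of Theorem 1.3.** Lemma 3.3 and (4.4) give $S_{2,p}\ge H_p\ge\tau_p/m$. By Lemma A.1 in the Appendix, $\tau_p/m$ has the stated expansion. It remains to prove that
$$S_{2,p}\le\frac{\tau_p}m\,(1+o(\beta)).\tag{5.5}$$

Let $\Omega$ be smooth and bounded, and scale it so that $\|w\|_\infty=m$. By (2.2) and (2.4), $\rho(\Omega)\le1+C\beta$. On $[0,1]$ the function $t^{1-\beta}/(1-\beta)-t$ is increasing, so it is at most $\beta/(1-\beta)$. Lemma 3.1 and (2.4) therefore give
$$w\le W_1(d)\le d+2\beta\qquad\text{for }p\ge3.$$
Testing the problem that defines $u_p$ with $u_\infty$ gives $\tau_p/p'\ge\tau_\infty-\beta$.

Take $\delta\le\beta^2/2$ and $T\in\mathcal F_\delta$. If $\langle d\rangle_T\le\tau_\infty-3\beta$, then
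$$p'\langle J(w)\rangle_T\le p'\langle w\rangle_T\le p'(\tau_\infty-\beta)\le\tau_p.$$
Otherwise (4.2) gives $r_T\ge1-C\beta$, while $r_T\le\rho(\Omega)+\delta\le1+C\beta$. After translating $c_T$ to the origin and dilating by $1/r_T$, the hypotheses of Lemma 5.1 hold with an absolute constant $C_1$. Therefore
$$m\ge w(c_T)\ge r_T^{p'}\,(m-o(\beta)).$$
Thus $r_T^{p'}\le1+o(\beta)$, and (4.1) gives $p'\langle J(w)\rangle_T\le\tau_p(1+o(\beta))$.

This last bound holds in both cases, uniformly in $\Omega$, $\delta$ and $T$. Summing over $T$ and letting $\delta\to0$, we obtain $\langle w\rangle_\Omega\le\tau_p(1+o(\beta))$. This is (5.5). ∎

## 6. Further remarks and applications

The simplex bound is also asymptotically exact in high dimension.

**Corollary 6.1.** *There is an absolute constant $C$ such that, for $N\ge3$ and $N^2\le p\le+\infty$,*
$$\frac{\ln N-C}N\le1-S_{N,p}\le\frac{\ln N+\ln\ln N+C}N.$$

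*Proof.* The second inequality follows from (1.2) and Rogers' bound $\theta_N\le N\ln N+N\ln\ln N+5N$, see [12].

For the first, use barycentric coordinates $\lambda_0,\dots,\lambda_N$ on $\Sigma$. Then
$$u_\infty^2=\frac{N+1}N\Big(1+\sum_i\lambda_i^2-2\max_i\lambda_i\Big).$$
The mean of $\sum_i\lambda_i^2$ is $2/(N+2)$. The region $\{\lambda_0\ge\dots\ge\lambda_N\}$ is a simplex at whose vertices $\lambda_0$ takes the values $1,\frac12,\dots,\frac1{N+1}$. The mean of $\max_i\lambda_i$ is the average of these numbers. Theorem 1.2 and the Cauchy–Schwarz inequality now give
$$S_{N,\infty}^2\le\frac{(N+1)(N+4)}{N(N+2)}-\frac2N\sum_{j=1}^{N+1}\frac1j=1-\frac{2\ln N}N+O\Big(\frac1N\Big).\tag{6.1}$$

For finite $p$, normalize $\rho(\Omega)=1$. By (2.2), (2.4), (3.2) and Jensen's inequality,
$$\Phi_p(\Omega)\le\frac{p'}\alpha\langle d^\alpha\rangle_\Omega\le\frac p{p-N}\,S_{N,\infty}^\alpha.$$
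If $p\ge N^2$, then $p/(p-N)\le N/(N-1)$ and $\alpha\ge N/(N+1)$. The claim follows from (6.1). ∎

**Remark 6.2.** The body-centred cubic covering has density $5\sqrt5\,\pi/24$. Hence (1.2) and (6.1) give
$$0.66<S_{3,\infty}\le\sqrt{43/90}<0.692.$$

**Remark 6.3.** For every $2<p\le+\infty$, the honeycomb is the only periodic extremal point set in the planar inequality (1.4). Indeed, suppose that $\rho(X^c)=1$ and $\langle U_X\rangle=\tau_{2,p}$. Applying Proposition 4.1 on a periodic Delaunay triangulation of $X$ forces $s_T=r_T=1$ for every triangle. All the triangles are then equilateral with circumradius $1$, so $X$ is congruent to $\Lambda$.

**Remark 6.4.** The identity $S_{2,p}=H_p$ for a fixed finite $p>2$, suggested in [4], is not proved here. Theorem 1.2 gives exact optimality when $\|w\|_\infty$ is replaced by $\rho(\Omega)^{p'}$. For the efficiency itself, Theorem 1.3 gives optimality up to $o(1/p)$.

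## Appendix A

We compute the expansion used in Section 5, with the notation of that section.

**Lemma A.1.** *As $p\to+\infty$, we have $\ \tau_p/m=\frac13+\frac{\ln3}4+\frac\kappa p+o(\frac1p)$.*

*Proof.* Write the hexagonal cell of $\Lambda$ centred at the origin as $E=\{r\le\ell(\vartheta)\}$ in polar coordinates. All means are taken over $E$. Let $q=h_{\ell(\vartheta)}(r)$, which belongs to $L^s(E)$ for every $s<2$. Integration along rays gives
$$\langle\varphi\rangle=\langle q\,\partial_r\varphi\rangle\qquad\text{for }\varphi\in W^{1,p}(E)\text{ with }\varphi(0)=0.\tag{A.1}$$
In particular, $\langle q\rangle=\langle|x|\rangle=\tau_\infty$. Taking $\varphi=U_\Lambda$, and using Hölder's inequality together with $\langle|\nabla U_\Lambda|^p\rangle=\tau_p$, we obtain
$$\tau_p\le\langle q^{p'}\rangle=\tau_\infty+\beta\langle q\ln q\rangle+O(\beta^2).$$

For the opposite bound, let $\psi$ be the truncation of $\ln q$ between $-k$ and $k$, and put $\varphi(x)=|x|\int_0^1\psi(tx)\,dt$. Both functions are Lipschitz on $E$ and invariant under its symmetries, and $\partial_r\varphi=\psi$. Thus $|x|+\beta\varphi$ extends to an admissible periodic function. For fixed $k$, we have $|\nabla(|x|+\beta\varphi)|^p\to e^\psi$ in $L^\infty(E)$. By (A.1),
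$$\frac{\tau_p}{p'}\ge\tau_\infty+\beta\langle q\psi-e^\psi\rangle+o(\beta).$$
As $k\to+\infty$, the coefficient of $\beta$ tends to $\langle q\ln q\rangle-\tau_\infty$. Multiplying by $p'=1+\beta$, we conclude that $\tau_p=\langle q^{p'}\rangle+o(\beta)$.

By (2.3), $\int_0^\ell h_\ell^{p'}\,r\,dr=\frac12Km\,\ell^{2+p'}$. The measure $\ell^2d\vartheta$ is proportional to arc length on $\partial E$, and $\ell^2=\frac34+t^2$ at distance $t$ from the midpoint of a side. Hence
$$\frac{\langle q^{p'}\rangle}m=\frac{4p}{3p-2}\int_0^{1/2}\Big(\frac34+t^2\Big)^{p'/2}dt.$$
Expanding in $1/p$ gives the result, since $\frac43\int_0^{1/2}\sqrt{\frac34+t^2}\,dt=\frac13+\frac{\ln3}4$. ∎

## References

[1] V. Agostiniani, C. Bernardini: *$p$-Laplace Serrin problem on planar annuli.* arXiv:2610.20861.

[2] V. Agostiniani, S. Borghini, L. Mazzieri: *On the Serrin problem for ring-shaped domains.* arXiv:2109.11255.

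[3] F. Bozorgnia, M. Bayrami-Aminlouee, K. Mamayusupov: *A quantitative convergence rate for torsional creep to the distance function as $p$ tends to infinity.* arXiv:2609.06534.

[4] L. Briani, D. Bucur: *Mean-to-max ratio of the torsion function and honeycomb structures.* Calc. Var. Partial Differential Equations 62 (2023), no. 198; arXiv:2301.09319.

[5] D. Bucur, G. Buttazzo, A. de Villeroché: *Shape optimization with inradius constraint and emergence of honeycomb structures.* arXiv:2610.08072.

[6] H. S. M. Coxeter, L. Few, C. A. Rogers: *Covering space with equal spheres.* Mathematika 6 (1959), 147–157.

[7] B. Delaunay: *Sur la sphère vide.* Bull. Acad. Sci. URSS (1934), no. 6, 793–800.

[8] A. Henrot, I. Lucardesi, G. Philippin: *On two functionals involving the maximum of the torsion function.* ESAIM Control Optim. Calc. Var. 24 (2018), 1585–1604.

[9] P. Kröger: *On the spectral gap for compact manifolds.* J. Differential Geom. 36 (1992), 315–330.

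[10] R. S. Laugesen, B. A. Siudeja: *Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions.* J. Math. Phys. 52 (2011), 093703.

[11] G. M. Lieberman: *Boundary regularity for solutions of degenerate elliptic equations.* Nonlinear Anal. 12 (1988), 1203–1219.

[12] C. A. Rogers: *Packing and Covering.* Cambridge University Press, 1964.

[13] D. Valtorta: *Sharp estimate on the first eigenvalue of the $p$-Laplacian on compact manifold with nonnegative Ricci curvature.* arXiv:1102.0539.
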